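\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dwc}{d_{\mathrm{wc}}}
\newcommand{\uwc}{u_{\mathrm{wc}}}
\newcommand{\poly}{\mathrm{poly}}

\title{Compression with Constant Local Decoding and\\
$O(\log\log\log\log n)$ Worst-Case Update}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many codeword bits must be probed, in the worst case, to read or change one symbol of a message of length $n$ that is compressed close to its entropy. The best previous bound for memoryless sources is $O(\log\log n)$ for both operations, and it was conjectured to be optimal. We give a universal scheme in which every read takes a constant number of probes and every update takes $O(\log\log\log\log n)$ probes. The probability of error vanishes over any polynomially long sequence of updates whose positions do not depend on the data and whose values are drawn from the source. A second scheme needs no probabilistic assumption. It stores every sequence of bounded empirical entropy without error, under arbitrary updates, with constant worst-case decoding cost and constant amortized update cost.
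\end{abstract}

\section{Introduction}
A large compressed file on a remote server is seldom read or rewritten as a whole. A client usually wants to see or change a few symbols, and pays for each stored bit that it touches. With a classical compressor this price can be as large as the file.

Vatedka and Tchamkerten~\cite{vt} showed that an i.i.d.\ message $X^n$ can be stored at rate $H(p_X)+\varepsilon$ so that a symbol is read or updated with a constant number of bit probes \emph{on average}. They asked what can be guaranteed for \emph{every} operation. Let $\dwc(s)$ and $\uwc(s)$ be the worst-case numbers of probes needed to read and to update $s$ consecutive symbols. Their question is whether
\[
(\dwc(s),\uwc(s))=(O(s),O(s))\qquad\text{for all } s.
\]
Vatedka, Chandar and Tchamkerten~\cite{vct} obtained $\dwc(1),\uwc(1)=O(\log\log n)$. They proved a matching converse for a restricted class of schemes, and conjectured that the restrictions can be lifted.

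We show that the worst-case cost is much smaller than $\log\log n$. At any rate above the entropy, each of the following is achievable.
\begin{itemize}
\item Constant worst-case decoding together with quadruply logarithmic worst-case update:
\[
\dwc(1)=O(1),\qquad \uwc(1)=O(\log\log\log\log n).
\]
\item The pair $(\dwc(s),\uwc(s))=(O(s),O(s))$ for all $s\geq\log\log\log\log n$.
\item Worst-case decoding cost $O(s)$ and \emph{amortized} update cost $O(s)$ for all $s\geq1$. This holds with zero error for individual sequences and adversarial updates, with empirical entropy in place of entropy.
\end{itemize}

\subsection*{Related works: locality in compression and in memory allocation}
In the bitprobe model, constant locality is known for each operation alone. For decoding, see Mazumdar \emph{et al.}~\cite{mcw} and Tatwawadi \emph{et al.}~\cite{tbw}, who build on the static structure of Buhrman \emph{et al.}~\cite{bmrv}. For updates, see Montanari and Mossel~\cite{mm}. The closest works on the two operations together are~\cite{vt,vct}. Dynamic compressed arrays have also been studied in the word-RAM model~\cite{jss,llyz,bhklz}, where very small redundancy is attainable. There a single word access already costs $\Theta(\log n)$ bit probes.

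Our problem reduces to giving memory slots to the blocks that compress badly. Bender \emph{et al.}~\cite{tiny} showed that, for owners from an unrestricted universe, fixed-length pointers to such slots require $\Theta(\log\log\log n)$ bits. In compression there are only a constant number of potential owners per slot. In that regime Feldman, Friedman and Pippenger~\cite{ffp} showed that pointers of constant length suffice, provided the allocation rule may inspect the entire state. Bauwens and Zimand~\cite{bz} gave faster rules of this kind. Our task is to make the choice with very few probes.

Besides~\cite{ffp}, we use several known ideas: multiple-choice allocation~\cite{abku} and its analysis by witness trees~\cite{cole,vocking}, graphs of large girth from matrix groups~\cite{margulis}, helping in wait-free algorithms~\cite{herlihy,adt}, counters with few bit probes~\cite{fms}, and the potential argument of Brodal and Fagerberg~\cite{bf}. The tickets of Section~\ref{sec:first} resemble Lamport's ballot numbers~\cite{lamport}, though they serve a different purpose.

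Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:first} and~\ref{sec:second} describe and analyze the two schemes. Section~\ref{sec:end} concludes. Auxiliary lemmas are proved in the appendices.

\subsection*{Notation}
Logarithms are binary, $\log^{(4)}n=\log\log\log\log n$, and $[n]=\{1,\dots,n\}$. The alphabet $\cX$ is finite, with $|\cX|\ge2$. The empirical entropy of order $m$ of $x^n$ is
\[
\hat H_m(x^n)=\min_Q\frac1n\sum_{i=m+1}^n\log\frac{1}{Q(x_i\mid x_{i-m},\dots,x_{i-1})},
\]
where $Q$ ranges over conditional distributions. Thus $\hat H_0(x^n)$ is the entropy of the type of $x^n$.

\section{Queries and updates on a codeword}\label{sec:model}
\begin{definition}[Scheme]
A scheme of length $n$ and rate $R$ consists of an encoder $\cX^n\to\{0,1\}^{nR}$, a local decoder and a local updater. All three are deterministic. Nothing but the codeword is retained from one operation to the next.
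\end{definition}

\subsection{Queries}
The local decoder is given an interval of $s$ positions. It reads codeword bits adaptively and outputs estimates of the $s$ symbols. We write $\dwc(s)$ for the largest number of bits read, over all intervals and all codewords that can arise. The whole message is decoded by running the local decoder everywhere.

\subsection{Updates}
The local updater is given an interval and $s$ new symbols. It reads and writes codeword bits adaptively. We write $\uwc(s)$ for the largest number of reads plus writes, over all inputs and all codewords that can arise. As in the scheme of~\cite{vct}, the codeword may depend on past updates and not only on the current message. Correctness must therefore be required along sequences of updates.

\begin{definition}[Probability of error]
A \emph{schedule} is a sequence of $T$ intervals, fixed in advance. An i.i.d.\ $p_X$ message is encoded, and the intervals are then overwritten in order by fresh i.i.d.\ $p_X$ symbols. We let $P_e(T)$ be the maximum, over schedules, of the probability that some query would be answered incorrectly after the encoding or after any of the $T$ updates.
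\end{definition}

Drawing new symbols from the source is the convention of~\cite{vt,vct}. Here it enters only the probability of error. The probe counts are maxima.

\section{Main results}\label{sec:results}
Compressing blocks of $\Theta(\log n)$ symbols separately gives worst-case cost $O(\log n)$. The scheme of~\cite{vct} stores the few atypical pieces of each block in a small table, and its cost $O(\log\log n)$ is the length of an address in that table. Our first scheme gives each piece only a constant number of possible addresses, and spreads the work of choosing among them over many updates.

\begin{theorem}[Worst-case locality]\label{thm:wc}
Fix $0\le H_0\le\log|\cX|$ and $0<\varepsilon<1/2$. For all large $n$ there is a scheme of rate at most $H_0+\varepsilon$ with
\[
\dwc(1)=O\Big(\frac1{\varepsilon^2}\log\frac1\varepsilon\Big),\qquad
\uwc(1)=O\Big(\frac1{\varepsilon^2}\log^{(4)}n\Big),
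\]
such that, for every $p_X$ with $H(p_X)\le H_0$ and every $T\geq0$,
\[
P_e(T)\le (T+1)\,n^{-\log n}.
\]
The same rate and error bound are also achievable with
\[
\dwc(s),\ \uwc(s)=O\Big(s+\frac1{\varepsilon^2}\log^{(4)}n\Big)\qquad\text{for all } 1\le s\le n .
\]
The implied constants depend only on $|\cX|$.
\end{theorem}

If the update cost is amortized, the dependence on $n$ disappears, and so does the need for a source model.

\begin{theorem}[Amortized locality for individual sequences]\label{thm:am}
Fix $m\ge0$, $0\le H_0\le\log|\cX|$ and $0<\varepsilon<1/2$. There is a constant $C=C(|\cX|,m,\varepsilon)$ and, for all large $n$, a scheme of rate at most $H_0+\varepsilon$ with the following properties. Take any initial message and any updates, of lengths $s_1,s_2,\dots$, such that the message satisfies $\hat H_m\le H_0$ initially and after each update. Then every query of length $s$ is answered correctly with at most $Cs$ probes. For every $T$, the first $T$ updates use at most $C(s_1+\dots+s_T)$ probes in total.
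\end{theorem}

A stationary ergodic source of entropy rate below $H_0$ satisfies $\hat H_m(X^n)\le H_0$ with probability tending to one when $m$ is large enough. So Theorem~\ref{thm:am} also covers sources with memory.

\subsection*{Discussion}
The $\Omega(\log\log n)$ converse in~\cite{vct} assumes that the codeword does not depend on past updates (their assumption A2) and that the degrees of the codeword bits are balanced (A3). Its authors conjectured that it holds without A3, and also without A2. Theorem~\ref{thm:wc} shows that the bound fails when both are removed. It says nothing about schemes that satisfy A2.

The two theorems are incomparable. Theorem~\ref{thm:wc} bounds every operation, but its error analysis needs positions that are independent of the data. The scheme of~\cite{vct} does not need this, as long as each of its blocks stays compressible. Theorem~\ref{thm:am} allows updates chosen with full knowledge of the codeword, but a single update may be expensive.

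\section{Proof of Theorem~\ref{thm:wc}}\label{sec:first}

\subsection{Intuition}
The message is cut into blocks of constant length. A typical block is stored by its index. An atypical block is stored uncompressed, in one of a constant number of candidate slots that it shares with other blocks. Decoding is then easy, and the difficulty is to choose slots so that no block ever finds all its candidates taken.

The rule of~\cite{ffp}, applied to $\Theta(\log n)$ blocks at a time, does this with $O(\log n)$ probes. We reduce the cost exponentially three times.
\begin{enumerate}
\item Each block chooses the least loaded of three small allocators. This leads to $O(\log\log n)$ probes.
\item The choice is nested, which leads to $\poly(k)$ probes with $k\approx\log\log\log n$. Under deletions, a small load no longer guarantees that an inner allocator has room. We replace loads by \emph{tickets}, which also account for the relevant past.
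\item The $\poly(k)$ probes are not made at once. A large group of blocks requests a whole chunk of slots. The request is processed by machines that live in the codeword, and each update advances one machine by one step, at a cost of $O(\log k)$ probes. A buffer holds the blocks that arrive while the group waits.
\end{enumerate}
The schedule may stop updating a group in the middle of a request. The machines are arranged so that this never holds up another group.

\subsection{Allocators}
\begin{definition}[Allocator]
An allocator has a set of items, a set of slots, and a fixed list of slots for each item. An item is absent or present, and present items occupy distinct slots from their lists. Each item has a pointer that records whether it is present, and where in its list. A deletion frees the item's slot. An insertion either gives the item a free slot from its list or is \emph{refused}. The \emph{load} is the number of present items. The \emph{density} is the number of slots divided by the number of items.
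\end{definition}

Let $\beta<1$ be a power of $1/2$, and put $\Lambda=512/\beta^2$. The next two lemmas are proved in Appendix~\ref{app:a}.

\begin{lemma}[After~\cite{ffp}]\label{lem:ffp}
Let $a\geq1$ be an integer and let $g\ge\Lambda a$ be a multiple of $1/\beta$. There is an allocator with $g$ items, density $\beta$ and lists of length $4$ that accepts an insertion exactly when its load is below $a$. Each slot is on at most $4/\beta$ lists. The slot chosen is a function of the inserted item and the current pointers, computable in space $\poly(g)$.
\end{lemma}

Let $\cF_a$ be this allocator for $g=g_a$, the least power of two that is at least $\Lambda a$.

\begin{definition}[Net]
Take a finite set of points with three partitions, of colors $1,2,3$, into classes of size $g$. A \emph{walk} is a sequence of colored moves. A move of color $c$ goes to a different point in the same class of color $c$, and consecutive moves have different colors. The structure is a \emph{$(g,r)$-net} if distinct walks of at most $r$ moves from the same point always end at distinct points.
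\end{definition}

\begin{lemma}\label{lem:net}
For every power of two $g\ge2$ and every $r\geq1$ there is a $(g,r)$-net with $g^{8r}$ points.
\end{lemma}

We will meet several processes in which the points of a $(g,r)$-net make \emph{bids}. A bid runs through rounds $h=1,\dots,r$. In each round it applies to its three classes in turn, and it stops at the first acceptance. Whenever a class rejects a bid in round $h$, there will be a \emph{blocker}: a bid by another point of that class that has reached round $h$ or a later round.

\begin{lemma}[Witness tree]\label{lem:tree}
In such a process, a bid that is rejected throughout all $r$ rounds is the root of a complete binary tree of bids of depth $r$ with the following properties. The children of each node are blockers of that node, in classes whose colors depend only on the position in the tree. A node at depth $y<r$ was rejected by all three of its classes in round $r-y$. The $2^{r+1}-1$ nodes belong to distinct points.
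\end{lemma}
\begin{proof}
Color the edges of the tree so that edges sharing a node have different colors. A node at depth $y$ that was rejected by all its classes in round $r-y$ receives as children its blockers from that round, in the two prescribed colors. These have reached round $r-y$, so they were rejected by all their classes in round $r-y-1$ if $y+1<r$. The paths from the root are distinct walks, so their endpoints are distinct.
\end{proof}

Let $\cA$ be an allocator with $g$ items, where $g$ is a power of two. The allocator $\cA[r]$ has the points of a $(g,r)$-net as items, and each class runs its own copy of $\cA$. An insertion is a bid. In round $h$ a class accepts if its load is below $h$, and then passes the item to its copy of $\cA$. The insertion is refused if no class accepts or if that copy refuses. Carrying this out takes three load readings and one operation of $\cA$. The density and the list length are three times those of $\cA$.

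Blockers exist in this process. A class that rejects in round $h$ holds at least $h$ items. The last of them to arrive found a load of at least $h-1$, so it was accepted in round $h$ or later. We take its bid as the blocker.

Define
\[
\cG_a=\cF_a[a],\qquad \cB_a=\cG_a[2^a].
\]
Then $\cG_a$ has $\Delta_a=g_a^{8a}$ items, density $3\beta$ and lists of length $12$, while $\cB_a$ has density $9\beta$ and lists of length $36$. The load of a copy of $\cF_a$ is found by reading its pointers. Each copy of $\cG_a$ in $\cB_a$ keeps its load in a counter of $a+1$ bits. An operation on $\cG_a$ or $\cB_a$ therefore takes $O(\Lambda a)$ probes.

\begin{lemma}\label{lem:greedy}
\begin{enumerate}
\item[(i)] If $\cB_a$ is empty and then receives at most $2^{2^a}$ insertions and no deletions, it refuses none.
\item[(ii)] Let the items of $\cG_a$ be written in a fixed order, with repetitions. Suppose that each write is \emph{marked} with probability at most $1/(50\Lambda)$, and that the mark sequences of different items are independent. Suppose that a write first deletes its item if present, and that it attempts an insertion only if it is marked. If $a$ is even and $2^a\ge2g_a^2$, then any given write is refused with probability at most $2^{-2^{a/2}}$.
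\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each copy of $\cG_a$ receives at most $2^a$ items. By Lemma~\ref{lem:tree}, a refusal by that copy would need $2^{a+1}-1>2^a$ insertions since it was empty. Likewise, rejection in all $2^a$ outer rounds would need more than $2^{2^a}$ insertions.

(ii) Cut the witness tree of a refused write at depth $y=a/2$. There are at most $g_a^{2^{y+1}}$ choices for its points. A blocker is present at its parent's bid, so it was inserted at its latest write before that bid. Hence the points determine the times of all the bids.

Fix the points. At the bid of each of the $2^y$ leaves, each class of that leaf holds at least $y$ other items. For each leaf, select a class whose color differs from that of the edge to its parent. The other members of the selected classes are endpoints of distinct walks of $y+1\le a$ moves, so they form disjoint sets. In each set, at least $y$ members must have had their latest write marked, as of a fixed time. These events are independent. Since $g_a\le2\Lambda a$, each has probability at most
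\[
\binom{g_a}{y}(50\Lambda)^{-y}\le\Big(\frac{4e}{50}\Big)^{y}\le2^{-a}.
\]
The union bound gives $(g_a^2\,2^{-a})^{2^y}\le2^{-2^y}$.
\end{proof}

\subsection{Compression scheme}
Let $\beta$ be the largest power of $1/2$ with $21\beta\lceil\log|\cX|\rceil\le\varepsilon/4$, so that $\Lambda=\Theta(\varepsilon^{-2})$. Put
\[
k=\lceil\log\log\log n\rceil+2,\qquad L=2^k,\qquad \Delta=\Delta_k,\qquad M=3L(3k+2).
\]
Throughout, $n$ is large in terms of $\varepsilon$ and $|\cX|$, and $\poly(k)$ has an absolute exponent. Two further parameters $a_0,a_1=\Theta(\log k)$ are fixed in \eqref{eq:a1} and \eqref{eq:a0} below.

\subsubsection{Blocks}
Cut the message into blocks of $b$ symbols. A block $y^b$ is \emph{typical} if $\hat H_0(y^b)\le H_0+\varepsilon/4$. There are at most $(b+1)^{|\cX|}2^{b(H_0+\varepsilon/4)}$ typical blocks.

We have $b\hat H_0(y^b)\le\sum_i\log(1/p_X(y_i))$. The variable $Z=\log(1/p_X(X))$ is nonnegative, has mean at most $H_0$, and satisfies $\mathbb{E}\,2^Z\le|\cX|$. By Bernstein's inequality, a source block is atypical with probability $2^{-\Omega(\varepsilon^2b)}$, where the constant depends only on $|\cX|$. So there is $b_0=O(\varepsilon^{-2}\log\varepsilon^{-1})$ such that every $b\ge b_0$ satisfies
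\begin{equation}\label{eq:b}
\Pr[\text{a block is atypical}]\le\frac1{50\Lambda},\qquad
\frac{|\cX|\log(b+1)+8}{b}\le\frac\varepsilon4 .
\end{equation}
We will take $b=b_0$ or $b=\lceil\varepsilon^{-2}\log k\rceil$. Each block has a \emph{home} field that can hold the index of a typical block. A \emph{slot} has $b\lceil\log|\cX|\rceil$ bits and can hold any block.

\subsubsection{Groups}
Let $B$ be the number of items of $\cB_{a_1}$. A \emph{group} consists of $B$ consecutive blocks. It has two allocators of its own, whose items are its blocks:
\begin{itemize}
\item the \emph{filter}, made of $B/\Delta_{a_0}$ disjoint copies of $\cG_{a_0}$;
\item the \emph{buffer}, a copy of $\cB_{a_1}$.
\end{itemize}
A group may also borrow one \emph{chunk}. A chunk is an array of $B$ slots, one for each block of the borrower.

\subsubsection{Districts and wards}
The groups are arranged as the points of disjoint $(\Delta,L)$-nets, whose classes are called \emph{districts}. The $\Delta$ groups of each district are in turn arranged as a $(g_k,k)$-net, whose classes are called \emph{wards}. Each ward runs a copy of $\cF_k$ with groups as items and chunks as slots. A group lies in three districts and nine wards, so it has $36$ candidate chunks.

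One $(\Delta,L)$-net will cover $bB\Delta^{8L}=n^{o(1)}$ symbols. The symbols left over after the last complete net are stored uncompressed.

\subsubsection{Encoder}
The encoder starts with all allocators empty and writes the blocks one by one, by the procedure of Section~\ref{sec:update}.

\subsection{Local decoding}
A block is at home, in one of $12$ filter slots, in one of $36$ buffer slots, or at its own position in one of $36$ chunks. A pointer of $7$ bits per block records which of these $85$ cases holds. It also serves as the block's pointer in the filter and in the buffer. The decoder reads the pointer and then the indicated field. This takes $O(b)$ probes.

\subsection{Local updating}\label{sec:update}
The updater decodes each block that meets the given interval, substitutes the new symbols, and \emph{writes} the block.

\subsubsection{Writing a block}
Each group has a \emph{mode}, which is one of \textsc{idle}, \textsc{acquire}, \textsc{hold} and \textsc{release}. It also has a \emph{count}, the number of its blocks that are in the buffer or in a chunk. A write proceeds as follows.
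\begin{enumerate}
\item If the block is in the buffer and the mode is not \textsc{hold}, overwrite it there and go to Step 5.
\item Delete the block from the filter, buffer or chunk, if it is in one of them.
\item If the new value is typical, store it at home. Otherwise insert it in the filter.
\item If the filter refuses, store the block in the group's chunk if the mode is \textsc{hold}, and insert it in the buffer if not.
\item Update the pointer and the count. Perform one \emph{tick} of the group, that is, one step of the background work described next.
\end{enumerate}
Appendix~\ref{app:b} shows how to maintain the count, and test it for zero, with $O(\log k)$ probes.

\subsubsection{Epochs}
The background work of a group is divided into \emph{epochs}, during which the mode is constant. The first epoch is \textsc{idle}. At the end of each epoch the next mode is chosen from the count:
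\[
\begin{array}{l|ll}
\text{current mode}&\text{count}=0&\text{count}>0\\\hline
\text{\textsc{idle} or \textsc{release}}&\text{\textsc{idle}}&\text{\textsc{acquire}}\\
\text{\textsc{acquire} or \textsc{hold}}&\text{\textsc{release}}&\text{\textsc{hold}}
\end{array}
\]
The count cannot decrease outside \textsc{hold}, so \textsc{acquire} is always followed by \textsc{hold}.

\subsubsection{Tickets}
In each of its districts a group may hold one \emph{ticket}, a number in $[L]$. It acts on a district through four kinds of \emph{transaction}.
\begin{itemize}
\item $\mathrm{Claim}(h)$: if all tickets held in the district are below $h$, take ticket $h$. Otherwise the claim is denied.
\item $\mathrm{Try}(h,j,c)$: if some ticket in the district exceeds $h$, reply ``overtaken''. Otherwise, if the group's ward of color $c$ has load at least $j$, reply ``full''. Otherwise insert the group in that ward and reply with the chunk obtained.
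\item $\mathrm{Free}(c)$: delete the group from its ward of color $c$.
\item $\mathrm{Return}$: give up the ticket.
\end{itemize}
An \textsc{acquire} epoch runs the following program.
\begin{quote}
For $h=1,\dots,L$, and for each of the group's three districts in turn:
\begin{enumerate}
\item[(a)] Perform $\mathrm{Claim}(h)$. If it is denied, move on to the next district.
\item[(b)] For $j=1,\dots,k$ and $c=1,2,3$, perform $\mathrm{Try}(h,j,c)$. On obtaining a chunk, keep the ticket and end the program. On being overtaken, go to (c).
\item[(c)] Perform $\mathrm{Return}$.
\end{enumerate}
\end{quote}
If the program ends without a chunk, the acquisition \emph{fails}, and we count an error. A \textsc{release} epoch frees the chunk and then returns the ticket.

We pad with dummy transactions, so that every epoch in every mode goes through the same $M$ positions of this program. A \textsc{release} epoch does its two real transactions in the positions of $\mathrm{Try}(1,1,c)$ and of the following $\mathrm{Return}$, in the appropriate district.

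\subsubsection{Background execution}
The next lemma is proved in Appendix~\ref{app:b}.

\begin{lemma}\label{lem:bg}
There is a number $E$ with $2^k\le E\le2^{\poly(k)}$ for which the following holds. Tickets, wards and programs can be implemented with $\poly(k)$ bits per group and $O(\log k)$ probes per tick so that, for every sequence of ticks:
\begin{enumerate}
\item[(i)] each epoch of a group contains at most $E$ ticks of that group, and can end only at one of them;
\item[(ii)] each transaction takes effect at a single tick, within its epoch and in program order, and the replies are those obtained by executing the transactions one at a time in the order in which they take effect;
\item[(iii)] the ticks at which epochs end and transactions take effect depend only on the sequence of groups ticked.
\end{enumerate}
\end{lemma}

The number $E$ does not depend on $a_0$ or $a_1$. Let $a_1$ be the least integer with
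\begin{equation}\label{eq:a1}
2^{2^{a_1}}\ge2E .
\end{equation}
Then $a_1=\Theta(\log k)$, and $B=\Delta_{a_1}^{8\cdot2^{a_1}}$ satisfies $2^k\le B\le2^{\poly(k)}$. Let $a_0$ be the least even integer with
\begin{equation}\label{eq:a0}
2^{2^{a_0/2}}\ge8BE\Delta M .
\end{equation}
Then $a_0=\Theta(\log k)$. For large $n$ we have $2^{a_0}\ge2g_{a_0}^2$ and $\Delta_{a_0}\le2^k\le B$. Both $\Delta_{a_0}$ and $B$ are powers of two, so the first divides the second, as required.

\subsection{Bounds on the probability of error}
Fix a schedule. It fixes the sequence of block writes, including those of the encoder. By Lemma~\ref{lem:bg}(iii) it also fixes the times of all epochs and transactions.

The \emph{nominal run} of a group is the evolution of its filter, buffer, count and mode when its blocks take their true values and all its acquisitions succeed. It depends only on the schedule and on the symbols written to that group. Hence the nominal runs of different groups are independent. Until the first failed acquisition ends, a chunk is used only while it is allotted to its user, by Lemma~\ref{lem:bg}(ii). The next lemma shows that the buffer loses nothing. So up to that time every group follows its nominal run, and every query is answered correctly.

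\begin{lemma}\label{lem:idle}
In a nominal run the buffer never refuses. At any given time, the mode differs from \textsc{idle} with probability at most $1/(2\Delta M)$.
\end{lemma}
\begin{proof}
Consider a maximal stretch of epochs whose mode is not \textsc{hold}. It starts with count zero, and nothing is deleted from the buffer during it. The first insertion in the buffer occurs in an \textsc{idle} or \textsc{release} epoch. The next epoch is then \textsc{acquire}, and it ends the stretch. So the group makes at most $2E$ writes from that insertion to the end of the stretch. By \eqref{eq:a1} and Lemma~\ref{lem:greedy}(i), the buffer does not refuse.

Suppose that a block is in the buffer or in a chunk at a given time. At its latest write, either the filter refused it or Step 1 applied. In the second case the filter refused it earlier in the same stretch. Either way, the filter refused one of the $2E$ writes of the group that end with this block's latest write. By \eqref{eq:b}, Lemma~\ref{lem:greedy}(ii) applies with atypical writes as marks. So the count is positive at a given time with probability at most $2BE\cdot2^{-2^{a_0/2}}$.

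If an epoch is not \textsc{idle}, the count was positive at its start or at the start of the preceding epoch. The claim now follows from \eqref{eq:a0}.
\end{proof}

The next lemma is the reason for using tickets. It holds for any pattern of arrivals and departures.

\begin{lemma}\label{lem:ticket}
Step (b) never ends with $3k$ replies ``full''.
\end{lemma}
\begin{proof}
Fix a district. A new ticket exceeds all tickets held at the moment it is claimed. Regard a successful claim, together with the tries that follow it, as a bid in the $(g_k,k)$-net of wards, with rounds indexed by $j$. After a reply ``full'', take as blocker the bid of the last arrival among the groups present in the ward, as for $\cF_k[k]$.

At that reply the bidder has not been overtaken, and the blocker still holds the ticket of its own bid. So the blocker's ticket is the smaller one, and it was claimed earlier. It follows that
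\begin{equation}\label{eq:held}
\text{a blocker's ticket is held at the moment when the blocked bid claims its ticket.}
\end{equation}

Suppose that some bid receives $3k$ replies ``full'', and take its witness tree, of depth $k$. By \eqref{eq:held}, tickets and claim times both increase strictly toward the root. Let $v$ and $w$ be any two nodes, with $v$ claimed before $w$. On the path from $v$ to the root, let $v'$ be the last node claimed strictly before $w$. The root is claimed last of all nodes, so $v'$ has a parent, which is claimed no earlier than $w$. By \eqref{eq:held}, the ticket of $v'$ is still held at that parent's claim. It is therefore held at the claim of $w$, and
\[
\mathrm{ticket}(w)>\mathrm{ticket}(v')\ge\mathrm{ticket}(v).
\]
So the $2^{k+1}-1$ nodes have distinct tickets in $[L]=[2^k]$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:fail}
A given epoch of a given group is the first to end in a failed acquisition with probability at most $2^{-2^L}$.
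\end{lemma}
\begin{proof}
Regard each \textsc{acquire} epoch as a bid in the $(\Delta,L)$-net of districts, with rounds indexed by $h$. By Lemma~\ref{lem:ticket}, a district can reject in round $h$ only through a denied claim or a reply ``overtaken''. When that transaction takes effect, another group holds a ticket of value at least $h$ in the district. That group is not \textsc{idle}. It claimed the ticket in its latest \textsc{acquire} epoch, in round $h$ or later, and we take this epoch as the blocker. A failed acquisition thus has a witness tree of depth $L$, whose nodes belong to distinct groups.

Describe each node other than the root by its group and by the index of the parent's transaction that it blocked. With $K=2^{L+1}-2$, there are at most $(\Delta M)^K$ descriptions. Fix one with distinct groups, and reveal the nominal runs of its groups in breadth-first order. The epoch of the root is given. When a node is reached, the epoch of its parent is already known, and so is the time $\tau$ at which the indicated transaction takes effect. (If that transaction does not take effect within the schedule, the description is ruled out.) The node's group must not be \textsc{idle} at time $\tau$. Its run is independent of those revealed so far, so by Lemma~\ref{lem:idle} this has conditional probability at most $1/(2\Delta M)$. Its run then determines its own epoch, namely the latest \textsc{acquire} epoch begun by time $\tau$.

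The union bound gives $(\Delta M)^K(2\Delta M)^{-K}=2^{-K}\le2^{-2^L}$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:wc}}
\subsubsection{Rate}
By \eqref{eq:b}, homes and pointers use at most $H_0+\varepsilon/2$ bits per symbol. Filters, buffers and chunks have $3\beta$, $9\beta$ and $9\beta$ slots per block, which adds at most $\varepsilon/4$. The buffer counters use $3(a_1+1)/\Delta_{a_1}=o(1)$ bits per block. All other control data use $\poly(k)/B=o(1)$ bits per block. Finally,
\[
\log(bB\Delta^{8L})\le2^k\,\poly(k)=o(\log n),
\]
so the uncompressed remainder is negligible. The rate is at most $H_0+\varepsilon$ for large $n$.

\subsubsection{Local decodability and update efficiency}
Decoding a block takes $O(b)$ probes. Writing one takes
\[
O(b+\Lambda a_0+\Lambda a_1+\log k)=O(b+\varepsilon^{-2}\log^{(4)}n)
\]
probes. We let the algorithms halt at these bounds, so that they hold even after an error. The choice $b=b_0$ gives the first claim. An interval of length $s$ meets at most $s/b+2$ blocks, so $b=\lceil\varepsilon^{-2}\log k\rceil$ gives the second.

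\subsubsection{Probability of error}
There are at most $n(T+1)$ block writes, so at most that many epochs end. Since $2^L\ge(\log n)^4$, Lemma~\ref{lem:fail} yields
\[
P_e(T)\le n(T+1)\,2^{-(\log n)^4}\le(T+1)\,n^{-\log n}.
\]
The scheme does not depend on $p_X$, and the theorem follows. \hfill$\square$

\section{Proof of Theorem~\ref{thm:am}}\label{sec:second}
An individual sequence may have many blocks that compress badly, balanced by others that compress well. We therefore encode blocks with variable length and cut their encodings into pages. Most pages are placed in a nearly full primary table, and the few others in an overflow table. Unlike in the first scheme, stored data may move.

\subsection{Encoding}
Describe a block $y^b$ by its first $m$ symbols, its counts of $(m+1)$-tuples, and a Shannon codeword for the remaining symbols under the empirical conditional distribution. This is a prefix code of length at most $b\hat H_m(y^b)+\kappa\log b$, where $\kappa$ depends only on $|\cX|$ and $m$. Using in every block the minimizer $Q$ for $x^n$ shows that the sum of $b\hat H_m$ over the blocks is at most $n\hat H_m(x^n)$. We assume that $b$ divides $n$. Otherwise the last few symbols are stored uncompressed, which changes the space by $O(1)$ bits.

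Let $\lambda=\lceil\log|\cX|\rceil+1$, let $\beta$ be the largest power of $1/2$ with $\beta\lambda\le\varepsilon/8$, and let $\Lambda=512/\beta^2$. Take for $b$ a large multiple of $1/\beta$, with $\kappa\log b\le\varepsilon b/16$. The encoding of a block then fits in $1/\beta$ \emph{pages} of $w=\beta\lambda b$ bits, and only the pages it needs are present. There are $N=n/(\beta b)$ potential pages, and $Nw=\lambda n$. If $\hat H_m(x^n)\le H_0$, the number of present pages is at most
\[
K=\Big\lfloor\frac{n(H_0+\varepsilon/16)}{w}+\frac nb\Big\rfloor .
\]

\subsubsection{Primary table}
This table has $K+\beta N\le N$ slots of $w$ bits. Put $a=\lfloor N/\Lambda\rfloor\ge N/(2\Lambda)$ and $D=4\Lambda/\beta$. Choose permutations $\pi_1,\dots,\pi_D$ of $[N]$ with the following property: whenever $|S|\ge a$ and $|U|\ge\beta N$, some $\pi_j(S)$ meets $U$. They exist, because random permutations fail with probability at most
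\[
4^N(1-\beta)^{Da}\le4^Ne^{-2N}<1 .
\]
The primary list of page $i$ consists of those $\pi_j(i)$ that lie in $[K+\beta N]$. Each slot is on at most $D$ lists. We maintain the following invariant:
\begin{quote}
A page is in the overflow table only if all slots on its primary list are occupied.
\end{quote}
At least $\beta N$ primary slots are always free. So the invariant implies that fewer than $a$ pages overflow.

\subsubsection{Overflow table}
Take the lists of Lemma~\ref{lem:ffp} for $g=N$ and this $a$. Replace each of the $\beta N$ slots by a \emph{bucket} with room for four pages. An overflow page has a \emph{position} in $\mathbb{Z}_4$, which selects a bucket from its list. For the analysis, imagine that the allocator of Lemma~\ref{lem:ffp} is run on the insertions and deletions of the overflow table. It never refuses. It gives each overflow page a \emph{reference position}, which is fixed while the page stays in the table, and different pages get different reference buckets.

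The encoder fills the primary table greedily and puts each remaining page at its reference position.

\subsection{Local decoding}
Each potential page has a pointer, with at most $D+17$ values, that records whether it is present and where. To decode a block, read its $1/\beta$ pointers and then its pages. This takes a constant number of probes.

\subsection{Update algorithm}
Decode the affected blocks, delete all their pages, and then insert the pages of their new encodings. At most $K$ pages are present throughout.

When a deletion frees a primary slot, inspect the at most $D$ pages that list this slot. If any of them is in the overflow table, move one into the slot. To insert a page, use a free slot on its primary list if there is one. Otherwise give the page position $0$ and \emph{place} it in the overflow table. Both rules preserve the invariant.

To place a page, go to the bucket selected by its position. The occupants are found from the pointers of the at most $4/\beta$ pages that list the bucket. If there is room, store the page. If not, perform an \emph{eviction}: remove the four occupants, add $1$ to the positions of all five pages, and place each of them in the same way. Pages waiting to be placed are kept in the updater's working memory.

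\subsection{Completing the proof of Theorem~\ref{thm:am}}
Give each overflow page the potential
\[
(\text{reference position}-\text{position})\bmod4\ \in\{0,1,2,3\}.
\]
The total potential is zero after encoding. A deletion does not raise it, and a new overflow page raises it by at most $3$. The five pages in an eviction point to the same bucket, so at most one has potential zero. That page gains $3$, and every page of nonzero potential loses $1$. Thus each eviction lowers the total by at least $1$. Hence every update terminates, and the number of evictions is at most three times the number of insertions. Each deletion, insertion and eviction costs a constant number of probes, and an update of length $s$ deletes and inserts $O(s)$ pages. This gives the claimed update cost.

The primary table uses at most $H_0+\varepsilon/16+2\beta\lambda$ bits per symbol, and the overflow table uses $4\beta\lambda$. The number of pointer bits per block does not depend on $b$, so the pointers use at most $\varepsilon/16$ bits per symbol when $b$ is large. The sum is at most $H_0+7\varepsilon/8$. \hfill$\square$

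\section{Concluding remarks}\label{sec:end}
Near the entropy, constant worst-case decoding is compatible with $O(\log^{(4)}n)$ worst-case updates for memoryless sources, and with constant amortized updates for individual sequences. The first result is asymptotic in a strong sense, since the blocklengths it needs are far beyond practical ones.

We have proved no converse, and we do not know whether $\log^{(4)}n$ is the optimal order. Our method stops there because an updater with $t$ probes can reach at most $2^t$ codeword bits for a given input, and we need a whole ticket to lie within that reach. It also remains to determine the worst-case cost when the update positions may depend on the data.

\appendices
\section{Preliminary lemmas on allocators}\label{app:a}

\begin{proof}[Proof of Lemma~\ref{lem:ffp}]
Take $\beta g$ slots with $4/\beta$ places each, and match the $4g$ list entries to these places uniformly at random. Let $\Gamma(S)$ be the set of slots listed by a set $S$ of items. For $1\le s\le2a$, the probability that some $S$ of size $s$ has $|\Gamma(S)|<2s$ is at most
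\[
\binom gs\binom{\beta g}{2s}\Big(\frac{2s}{\beta g}\Big)^{4s}
\le\Big(\frac{4e^3s}{\beta^2g}\Big)^s\le3^{-s}.
\]
So there are lists with $|\Gamma(S)|\ge2|S|$ whenever $|S|\le2a$. Fix such lists.

The strategy is that of~\cite[Proposition~1]{ffp}. Let $f(S)$ be the number of free slots in $\Gamma(S)$. We maintain $f(S)\ge|S|$ for all sets $S$ of at most $2a$ absent items. This holds initially. Deleting an item $i$ preserves it, because a set that contains $i$ has the previously free slots of its other members, together with the slot that $i$ vacates.

Now let $i$ be inserted at a load $\ell<a$. Call a set $S$ of at most $2a$ absent items other than $i$ \emph{tight} if $f(S)=|S|$. A tight set has $|S|\ge2|S|-\ell$, so $|S|<a$. For tight $S$ and $S'$, the union has at most $2a$ items, and
\[
f(S\cup S')\le f(S)+f(S')-f(S\cap S')\le|S\cup S'| .
\]
So the union is tight, and hence so is the union $S^*$ of all tight sets. Since $f(S^*\cup\{i\})>f(S^*)$, item $i$ has a free slot outside $\Gamma(S^*)$. Give it the first such slot. Tight sets lose no free slot and other sets lose at most one, so the invariant persists. Both the lists and $S^*$ can be found by exhaustive search in space $\poly(g)$.
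\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Write $g=2^\sigma$. The points are the $2\times2$ matrices over $\mathbb{F}_2[z]/(z^{2r\sigma+1})$ that are congruent to $I$ modulo $z$. They form a group of order $g^{8r}$. Put
\[
A_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
A_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
A_3=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
Over $\mathbb{F}_2$, the image and the kernel of $A_c$ are the same line, and the three lines are distinct. So $A_c^2=0$, while $A_{c_1}\cdots A_{c_j}\ne0$ whenever consecutive indices differ. The set
\[
U_c=\{I+PA_c:\ P\in\mathbb{F}_2[z],\ P(0)=0,\ \deg P\le\sigma\}
\]
is thus a subgroup of order $g$. The classes of color $c$ are its left cosets.

Two distinct walks of at most $r$ moves with the same endpoints would give, after cancellation, an identity $\prod_{i=1}^j(I+P_iA_{c_i})=I$. Here $1\le j\le2r$, all $P_i\neq0$, and consecutive colors differ. Let $d=\sum_i\deg P_i$, so that $1\le d\le2r\sigma$. The coefficient of $z^d$ in the product is $A_{c_1}\cdots A_{c_j}\ne0$, a contradiction.
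\end{proof}

\section{Preliminary lemmas on background computation}\label{app:b}
A \emph{machine} is a deterministic Turing machine with a constant number of tapes of length $\poly(k)$. Its tapes, head positions and state are stored in the codeword, and two machines may share a tape. Advancing a machine by one step takes $O(\log k)$ probes. Any computation in space $\poly(k)$ can be made to take a fixed number $2^{\poly(k)}$ of steps, regardless of the data. To do so, simulate each step by a full sweep of the tapes, and stop on a step counter.

\begin{proof}[Proof of Lemma~\ref{lem:bg}]
\emph{Layout.} Each district has a complete binary tree with $4\Delta$ leaves $(G,c)$, where $G$ is a group of the district and $c\in\{0,1,2,3\}$. Its depth is $\poly(k)$. The leaves are ordered so that, for each ward of color $c$, the leaves $(G,c)$ of its members form a subtree. The top node of this subtree stores the pointers of the ward. Every internal node also stores, for each child, the largest ticket held by a group $G$ whose leaf $(G,0)$ is in that child's subtree, or $0$ if there is none. These data form the \emph{record} of the node, which we pad to a fixed length $\poly(k)$.

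Claim and Return are issued from the leaf $(G,0)$, and Try and Free for color $c$ from the leaf $(G,c)$. A dummy transaction uses the leaf of its position in the program. Each transaction reads and changes only the records on the path from its leaf to the root. It is computable in space $\poly(k)$, by Lemma~\ref{lem:ffp}.

\emph{Machines.} Every vertex other than the root shares with its parent a mailbox, which consists of a message and a flag. Each internal node has a machine that polls its two children alternately, forever. On finding a raised flag it does the following \emph{job}.
\begin{enumerate}
\item It copies the child's message, and appends its own record and a bit that names the child.
\item If it is the root, it computes the reply and the new records of the whole path. The transaction takes effect at the last step of this computation. Any other node writes the extended message in its own mailbox, raises its flag, waits until the flag is lowered, and reads the answer.
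\item It installs its new record, writes the rest of the answer in the child's mailbox, and lowers the child's flag.
\end{enumerate}
Each group has a machine that runs its epochs one after another. This machine issues a transaction by filling the mailbox of the leaf, raising the flag, and waiting for it to be lowered. The last step of an epoch tests the count for zero and sets the mode. The mode and the index of the group's chunk are kept in registers of constant length.

A tick of $G$ advances one machine by one step. The machine is chosen in cyclic order among the machine of $G$ and those of the ancestors of its twelve leaves. A full cycle has $\poly(k)$ ticks, so the cyclic index has $O(\log k)$ bits, and a tick takes $O(\log k)$ probes. There are fewer than $24$ tree vertices per group, which gives the space bound.

\emph{Proof of (ii).} From the time a node appends its record until it installs the new one, it handles no other job. So the record that reaches the root is the one produced by the previous transaction through that node, in the order of processing at the root. This is exactly sequential execution. Each transaction takes effect after it is issued and before its reply is received.

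\emph{Proof of (i).} Let $J=2^{\poly(k)}$ bound the number of steps spent on polling and on one job, apart from waiting. Fix $G$, and consider vertices on the paths from its leaves to the roots. Let $W_y$ bound the number of cycles of $G$ during which the flag of such a vertex at depth $y$ stays raised, with $W_0=0$. Before the flag is lowered, the parent does at most one job for the sibling, and then the job for the vertex itself. Each job waits for at most $W_{y-1}$ cycles, and the parent gets at least one step in each cycle of $G$. No step of any machine in the sibling's subtree is needed. So we may take $W_y=2(J+W_{y-1})$, which gives $W_y\le2^{y+1}J$. Each transaction therefore takes at most $2^{\poly(k)}$ ticks of $G$, and so does an epoch of $M$ transactions.

\emph{Proof of (iii).} Message lengths are fixed, all computations are padded to fixed durations, and every epoch uses the same leaves in the same order. The only events that affect the timing of a machine are thus its readings of flags. By induction on the ticks, all flags, and the progress of each machine through its job or epoch, are determined by the sequence of groups ticked.
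\end{proof}

\subsection*{Maintaining the count}
The count has $\poly(k)$ bits and changes by at most one per write. We keep it in a redundant form, in the spirit of~\cite{fms}. Divide the writes of the group into periods of a fixed length $P=\poly(k)$. Represent the count as $v+\delta'+\delta$. Here $v$ is its value at the start of the previous period, $\delta'$ is its change over that period, and $\delta$ is its change so far in the current period. Keep $\delta'$, $\delta$ and $\bar v=\min(v,2P+1)$ in registers of $O(\log k)$ bits. Since $|\delta'|,|\delta|\le P$, the count is zero if and only if $\bar v+\delta'+\delta=0$.

A separate machine holds $v$ and is advanced once per write. For a suitable $P$, it computes $v+\delta'$ and $\min(v+\delta',2P+1)$ within one period. When the period ends, the second value is installed as $\bar v$, the register $\delta'$ is replaced by $\delta$, and $\delta$ is reset to zero. Each write takes $O(\log k)$ probes.

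\end{document}
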